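\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\weight}{\operatorname{weight}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Mhat}{\hat M}

\begin{document}

\title[Subgroups of semi-free profinite groups]{A short proof of the permanence criteria for semi-free profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bary-Soroker, Haran, and Harbater gave nine conditions under which a closed subgroup of a semi-free profinite group is semi-free. We give a short, self-contained proof of their theorem. Four of the cases, including the Diamond Theorem, follow by evaluating one double commutator. The other five follow from one observation about maximal subgroups. The method also shows that eight of the nine cases hold for quasi-free groups, which answers a question of the same authors.
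\end{abstract}

\maketitle

\section{Introduction and results}

The freeness of an absolute Galois group can be established in two steps. By a theorem of Harbater and Stevenson \cite{HS}, a profinite group of infinite rank is free exactly when it is projective and quasi-free, the latter being a condition on the number of solutions of finite split embedding problems. Projectivity passes to all closed subgroups. So, to find extension fields with free absolute Galois groups, one wants to know which subgroups inherit the second condition.

For free profinite groups there is a well developed subgroup theory \cite[Chapter~25]{FJ}, which includes Haran's Diamond Theorem \cite{Haran}. Bary-Soroker, Haran, and Harbater \cite{BHH} strengthened quasi-freeness to \emph{semi-freeness} (Definition~\ref{def:semifree}), showed that the absolute Galois group of $k((x,y))$ has the stronger property, and extended the subgroup theory as follows. We keep their numbering of the cases; Case~VI is the Diamond Theorem.

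\begin{mainthm}
A closed subgroup $M$ of a semi-free profinite group $F$ of infinite rank $m$ is itself semi-free of rank $m$ whenever one of the following holds.
\begin{enumerate}
\item[(I)] $M$ has finite index in $F$.
\item[(II)] The quotient of $F$ by the normal core $\Mhat=\bigcap_{t\in F}M^t$ is finitely generated.
\item[(III)] $\weight(F/M)<m$; that is, fewer than $m$ open subgroups of $F$ contain $M$.
\item[(IV)] Some closed normal subgroup $N$ of $F$ contains $M$ with $1<(N:M)<\infty$.
\item[(V)] $M$ is a normal subgroup with abelian quotient.
\item[(VI)] $M$ contains the intersection of two closed normal subgroups $M_1,M_2$ of $F$, but contains neither $M_1$ nor $M_2$.
\item[(VII)] At least two primes divide $(F:M)$, and $F/N$ is pronilpotent for some closed normal subgroup $N$ of $F$ with $N\le M$.
\item[(VIII)] $M$ is sparse; that is, $M$ has infinite index, and for each $n$ it lies in an open subgroup $K$ such that $(K:U)\ge n$ for all open $U$ with $M\le U\lneqq K$.
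\item[(IX)] Every exponent in the supernatural number $(F:M)=\prod_p p^{\alpha(p)}$ is finite.
\end{enumerate}
\end{mainthm}

The proof in \cite{BHH} is built on an extension of Haran's criterion. To apply it, one finds a normal subgroup $N\le M$ such that certain auxiliary embedding problems for $F/N$ have \emph{no} proper solution. These problems are twisted wreath products formed from the quotients of powers of the given kernel. The surjectivity step of the criterion, and its verification in Case~VI, are imported from the proofs of \cite[Proposition~25.4.1 and Theorem~25.4.3]{FJ}. Cases II, III, and VIII need three further arguments. Two of them give only pairwise independent solutions, from which an independent family must then be extracted, and the third uses Zorn's Lemma and estimates of weights. The diamond theorems for other classes of groups in \cite{BS,BSZ} follow the same indirect route.

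We show that these intermediate steps can all be dropped. The Main Theorem follows in a few lines from the next result, which we prove by constructing the solutions directly. Here $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$.

\begin{theorem}\label{thm:two}
Let $M$ be a closed subgroup of a semi-free profinite group $F$ of infinite rank $m$. Each of the following conditions implies that $M$ is semi-free of rank $m$.
\begin{enumerate}
\item[(A)] For every $n\ge1$ there is an open subgroup $K_n\ge M$ of $F$ such that fewer than $m$ open subgroups of index at most $n$ in $K_n$ contain $M$.
\item[(B)] There are $g,h\in F$ such that $g,h,gh\notin M$, but $[[x,g],h]\in M$ for all $x\in F$.
\end{enumerate}
\end{theorem}

Condition (A) covers Cases I, II, III, VIII, and IX. For subgroups of infinite index, (B) covers Cases IV--VII. The proof of the Main Theorem is complete at the end of Section~\ref{sec:semifree}, and it uses no result of \cite{BHH} or \cite{Haran}.

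Section~\ref{sec:quasifree} is a supplement. It is asked in \cite[Remark~6.6]{BHH} which cases remain true for quasi-free groups, and in particular whether the Diamond Theorem does. Case~III does not \cite[Example~6.5]{BHH}. We prove that all the others do (Theorem~\ref{thm:quasifree}).

Here is the idea of the proof. An embedding problem for $M$ with kernel $A$ extends to an open subgroup $K$. We look for all $m$ solutions at once, as a single map $\nu\colon K\to A^I\rtimes G$ with $|I|=m$. One use of the twisted wreath product gives such a $\nu$, for which every $b\in A^I$ has a preimage $x$ with $\nu(x^t)=1$ for all $t\notin K$. Under (B) we take $K$ to miss $g$, $h$, and $gh$. Then $[[x,g],h]$ is a preimage of $b$ that lies in $M$. Under (A), any failure of $\nu|_M$ to be surjective is detected by a maximal subgroup of index at most $|A|$. There are fewer than $m$ of these, and each is disposed of by deleting finitely many coordinates.

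Several ingredients come from earlier work. The use of twisted wreath products, and of commutators between $M_1$ and $M_2$ inside them, is due to Haran \cite{Haran}; see \cite[Lemma~13.7.4]{FJ}. Iterated commutators of a function supported on one coset also occur in \cite[Section~2]{BFW}. In those works a commutator is shown to be nontrivial in order to reach a contradiction. Here its value is computed, and this yields surjectivity and independence together. Subgroups of bounded index are used for sparse subgroups in \cite{BS}, and intermediate subgroups are counted against independent solutions in Case~III of \cite{BHH} and in \cite[Section~4.3]{BSZ}. Lemma~\ref{lem:delete} is a common refinement of these arguments.

\section{Independent solutions as a single epimorphism}\label{sec:def}

Subgroups are closed, homomorphisms are continuous, and groups act from the right. Apart from the basic properties of open subgroups, indices, and Sylow subgroups, we need three standard facts. A finitely generated profinite group has finitely many open subgroups of each index. A profinite group of infinite rank $m$ has exactly $m$ open subgroups \cite[Proposition~17.1.2]{FJ}. Its subgroups have rank at most $m$ \cite[Corollary~17.1.4]{FJ}.

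A \textbf{finite split embedding problem} (FSEP) for a profinite group $M$ is given by a pair $(\mu,A)$, where $\mu\colon M\to G$ is an epimorphism onto a finite group and $A$ is a finite group on which $G$ acts. It is \textbf{nontrivial} if $A\ne1$. For a set $I$, let $G$ act on $A^I$ coordinatewise. A \textbf{lift} of $\mu$ is a homomorphism $\nu\colon M\to A^I\rtimes G$ whose composition with the projection to $G$ is $\mu$. As $\mu$ is surjective, a lift is surjective if and only if its image contains $A^I$.

The lifts to $A\rtimes G$ are the \textbf{solutions} of $(\mu,A)$, and the surjective ones are \textbf{proper}. A family $(\nu_i)_{i\in I}$ of solutions is \textbf{independent} if
\[
\Big(\Ker\mu:\bigcap_{i\in S}\Ker\nu_i\Big)=\prod_{i\in S}(\Ker\mu:\Ker\nu_i)
\]
for all nonempty finite $S\subseteq I$. Independent proper solutions of a nontrivial FSEP are necessarily distinct.

\begin{definition}[\cite{BHH,HS}]\label{def:semifree}
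Let $F$ be a profinite group of infinite rank $m$. Call $F$ \textbf{semi-free} if each nontrivial FSEP for $F$ admits an independent family of $m$ proper solutions. Call it \textbf{quasi-free} if each nontrivial FSEP for $F$ admits exactly $m$ proper solutions.
\end{definition}

The following reformulation is the split case of \cite[Lemma~2.5]{BHH}. We include its proof.

\begin{lemma}\label{lem:product}
A FSEP $(\mu\colon M\to G,A)$ has an independent family of proper solutions indexed by $I$ if and only if $\mu$ has a surjective lift $M\to A^I\rtimes G$.
\end{lemma}

\begin{proof}
Taking coordinates identifies the lifts $\nu\colon M\to A^I\rtimes G$ with the families $(\nu_i)_{i\in I}$ of solutions. The lift $\nu$ is surjective if and only if $\nu(\Ker\mu)=A^I$. By compactness, this holds if and only if $\Ker\mu$ maps onto $A^S$ for all nonempty finite $S\subseteq I$, that is,
$(\Ker\mu:\bigcap_{i\in S}\Ker\nu_i)=|A|^{|S|}$.
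For $|S|=1$ these equalities say that the $\nu_i$ are proper. Given that, the remaining ones say that the $\nu_i$ are independent.
\end{proof}

\section{Solutions obtained from twisted wreath products}\label{sec:wreath}

The semi-freeness of $F$ enters the proof only through the next statement.

\begin{proposition}\label{prop:lift}
Let $F$ be semi-free of rank $m$ and let $|I|=m$. Let $(\mu\colon K\to G,A)$ be a nontrivial FSEP for an open subgroup $K$ of $F$, and let $L\le\Ker\mu$ be an open normal subgroup of $F$. Then $\mu$ has a lift $\nu\colon K\to A^I\rtimes G$ such that
\begin{equation}\label{eq:star}
\text{for each $b\in A^I$ there is $x\in L$ with $\nu(x)=b$ and $\nu(x^t)=1$ for all $t\in F\smallsetminus K$.}
\end{equation}
In particular, $\nu$ is surjective.
\end{proposition}

Such an $L$ always exists: take the normal core of $\Ker\mu$ in $F$.

\begin{proof}
Put $\bar F=F/L$ and $\bar K=K/L$, and view $\mu$ as a map on $\bar K$. For $B=A$ or $B=A^I$ let
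\[
\Ind(B)=\{f\colon\bar F\to B\mid f(\sigma\tau)=f(\sigma)^{\mu(\tau)}\text{ for all }\sigma\in\bar F,\ \tau\in\bar K\}.
\]
This is a group under pointwise multiplication, and $\bar F$ acts on it by $f^\sigma(\rho)=f(\sigma\rho)$. (The group $\Ind(A)\rtimes\bar F$ is the twisted wreath product.) Now $\Ind(A)\cong A^{(F:K)}$ is finite and nontrivial, and $\Ind(A)^I=\Ind(A^I)$. So, by Lemma~\ref{lem:product}, the quotient map $F\to\bar F$ has a surjective lift
\[
\psi\colon F\to\Ind(A^I)\rtimes\bar F.
\]
For $\tau\in\bar K$ we have $f^\tau(1)=f(\tau)=f(1)^{\mu(\tau)}$. Hence $\tau f\mapsto\mu(\tau)f(1)$ is a homomorphism from $\Ind(A^I)\rtimes\bar K$ to $A^I\rtimes G$. Its composition with $\psi|_K$ is a lift $\nu$ of $\mu$.

Let $x\in L$ and $t\in F$. Then $f=\psi(x)$ lies in $\Ind(A^I)$, and $\psi(t)=\sigma u$ with $\sigma=tL$ and $u\in\Ind(A^I)$. Thus $\psi(x^t)=u^{-1}f^\sigma u$, and so
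\begin{equation}\label{eq:conj}
\nu(x^t)=u(1)^{-1}\,f(tL)\,u(1).
\end{equation}
Given $b\in A^I$, define $f\in\Ind(A^I)$ by $f(\tau)=b^{\mu(\tau)}$ for $\tau\in\bar K$ and $f=1$ outside $\bar K$. Choose $x\in F$ with $\psi(x)=f$. Then $x\in L$ and $\nu(x)=f(1)=b$. By \eqref{eq:conj}, $\nu(x^t)=1$ for all $t\notin K$.
\end{proof}

\section{Semi-freeness of subgroups}\label{sec:semifree}

\subsection{The two criteria}
Condition (A) will be used through the following lemma.

\begin{lemma}\label{lem:delete}
Let a finite group $G$ act on a finite group $A$, let $I$ be an infinite set, and let $H$ be a subgroup of $W=A^I\rtimes G$ that projects onto $G$. Suppose that fewer than $|I|$ open subgroups of index at most $|A|$ in $W$ contain $H$. Then $H$ projects onto $A^J\rtimes G$ for some $J\subseteq I$ with $|J|=|I|$.
\end{lemma}

\begin{proof}
Let $\calU$ be the set of these open subgroups, and let $A_i$ be the $i$-th factor of $A^I$, a normal subgroup of $W$. Put
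\[
J=\{i\in I\mid A_i\le U\text{ for all }U\in\calU\}.
\]
An open subgroup of $W$ contains all but finitely many $A_i$. So $I\smallsetminus J$ is a union of fewer than $|I|$ finite sets, and $|J|=|I|$.

We must show that $HA^{I\smallsetminus J}=W$. Otherwise $HA^{I\smallsetminus J}$ lies in a maximal proper open subgroup $U$ of $W$. Since $U$ projects onto $G$, it does not contain $A^I$. The $A_i$ generate $A^I$ topologically, so $A_i\not\le U$ for some $i$, and necessarily $i\in J$. By maximality $UA_i=W$, whence $(W:U)\le|A|$. Thus $U\in\calU$, which contradicts $i\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $(\mu\colon M\to G,A)$ be a nontrivial FSEP. We construct a surjective lift $M\to A^J\rtimes G$ with $|J|=m$. This suffices. Indeed, $\rank(M)\le m$, the case $G=1$, $A=\bbZ/2\bbZ$ gives $\rank(M)\ge m$, and then $M$ is semi-free by Lemma~\ref{lem:product}.

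Choose an open normal subgroup $D$ of $F$ with $M\cap D\le\Ker\mu$, and put $E=MD$. Since $E/D\cong M/(M\cap D)$, we may extend $\mu$ to an epimorphism $\mu\colon E\to G$ that is trivial on $D$. Fix a set $I$ of cardinality $m$.

\emph{Assume} (A). Put $n=|A|\,(F:E)$ and $K=K_n\cap E$. A subgroup of index at most $|A|$ in $K$ has index at most $n$ in $K_n$, so fewer than $m$ such subgroups contain $M$. Proposition~\ref{prop:lift} gives a surjective lift $\nu\colon K\to A^I\rtimes G$ of $\mu|_K$. Taking preimages under $\nu$, we see that $H=\nu(M)$ satisfies the hypotheses of Lemma~\ref{lem:delete}. So $\nu|_M$, followed by the projection to a suitable $A^J\rtimes G$, is the required lift.

\emph{Assume} (B). As $M$ is an intersection of open subgroups, there is an open $K$ with $M\le K\le E$ and $g,h,gh\notin K$. Let $\nu\colon K\to A^I\rtimes G$ be a lift of $\mu|_K$ as in Proposition~\ref{prop:lift}. Given $b\in A^I$, take $x\in L$ as in \eqref{eq:star}. By (B), the element
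\begin{equation}\label{eq:comm}
y=[[x,g],h]=(x^g)^{-1}\cdot x\cdot(x^h)^{-1}\cdot x^{gh}
\end{equation}
belongs to $M$. The four factors lie in $L\le K$, and $\nu$ maps them to $1,b,1,1$. Hence $\nu(y)=b$. Therefore $\nu(M)$ contains $A^I$, and $\nu|_M$ is the required lift.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:cases}
It remains to check (A) or (B) in each case.

\subsubsection{Cases I, II, III, VIII, and IX}
These satisfy (A). In Case~I take $K_n=M$, and in Case~III take $K_n=F$. In Case~II also take $K_n=F$: the subgroups in question contain $\Mhat$, and $F/\Mhat$ has only finitely many open subgroups of index at most $n$. In Case~VIII let $K_n$ be the subgroup that sparseness provides for $n+1$. Then $K_n$ itself is the only subgroup to be counted.

In Case~IX choose an open $K_n\ge M$ such that $p^{\alpha(p)}$ divides $(F:K_n)$ for all primes $p\le n$. If $U$ is open and $M\le U\le K_n$, then no prime $p\le n$ divides $(K_n:U)$. Again only $K_n$ is counted.

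\subsubsection{Cases IV, V, VI, and VII}
By Case~I we may assume that $(F:M)=\infty$. We verify (B).

In Case~V all commutators lie in $M$, so any $g\notin M$ and $h\notin M\cup g^{-1}M$ will do.

In Case~VI we first arrange that $(M_2:M_2\cap M)=\infty$, as in \cite[proof of Theorem~1.2]{BSZ}. If this index is finite, there is an open normal subgroup $M_3$ of $F$ with $M_2\cap M_3\le M$. Since $(M_3:M_3\cap M)=\infty$, we may replace the pair $(M_1,M_2)$ by $(M_2,M_3)$. Now choose $g\in M_1\smallsetminus M$. Two left cosets of $M$ cannot cover $M_2$, so there is $h\in M_2\smallsetminus(M\cup g^{-1}M)$. Then $g,h,gh\notin M$. For every $x\in F$ we have $[x,g]\in M_1$, and hence $[[x,g],h]\in M_1\cap M_2\le M$.

As observed in \cite{BHH}, the last two cases are instances of Case~VI. In Case~IV take $M_1=N$, and take for $M_2$ an open normal subgroup of $F$ with $N\cap M_2\le M$. Here $M_2\not\le M$ because $M$ is not open. In Case~VII let $p_1\ne p_2$ be primes dividing $(F:M)$, and let $M_i/N$ be the $p_i$-Sylow subgroup of $F/N$. Then $M_i$ is normal in $F$ and $M_1\cap M_2=N\le M$. Also $M_i\not\le M$, because $p_i$ does not divide $(F:M_i)$.

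This completes the proof of the Main Theorem. \qed

\section{Quasi-freeness of subgroups}\label{sec:quasifree}

For quasi-free groups, Case~I is a theorem of Ribes, Stevenson, and Zalesskii \cite{RSZ}, with a second proof in \cite{RS}. Harbater \cite{Harbater} treated the commutator subgroup. According to \cite[Remark~6.6]{BHH}, the methods available there also give Cases VIII and IX and part of Case~V, while the remaining cases other than III are left open. The explicit formula \eqref{eq:comm} settles them.

\begin{theorem}\label{thm:quasifree}
Let $F$ be a quasi-free profinite group of infinite rank $m$. Let $M$ be a closed subgroup satisfying one of the conditions of the Main Theorem other than {\rm(III)}. Then $M$ is quasi-free of rank $m$.
\end{theorem}

\begin{proof}
Let $(\mu\colon M\to G,A)$ be a nontrivial FSEP. A FSEP for a group of infinite rank $r$ has at most $r$ solutions, and one for a finitely generated group has finitely many. Since $\rank(M)\le m$, it therefore suffices to find $m$ distinct proper solutions.

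Extend $\mu$ to $E=MD$ as in the proof of Theorem~\ref{thm:two}. For an open $K$ with $M\le K\le E$, let $\calU(K)$ be the set of open subgroups of index at most $|A|$ in $K$ that contain $M$. For an open normal subgroup $L\le K\cap D$ of $F$, let $\calN(K,L)$ be the set of lifts $\nu\colon K\to A\rtimes G$ of $\mu|_K$ that satisfy \eqref{eq:star} with $|I|=1$. We begin with two counts.

(a) \emph{$\calN(K,L)$ has $m$ elements.} The quotient map $F\to F/L$ has $m$ surjective lifts $\psi$ to $\Ind(A)\rtimes F/L$. The construction in Proposition~\ref{prop:lift} turns each of them into some $\nu\in\calN(K,L)$. By \eqref{eq:conj},
\[
\Ker\psi=\{x\in L\mid\nu(x^t)=1\text{ for all }t\in F\}.
\]
Only finitely many $\psi$ have a given kernel, so the map $\psi\mapsto\nu$ has finite fibers.

(b) \emph{If $|\calU(K)|<m$, then the elements of $\calN(K,L)$ have $m$ distinct restrictions to $M$.} Suppose that $\nu$ and $\nu'$ agree on $M$, and let $U$ be the open subgroup $\{x\in K\mid\nu(x)=\nu'(x)\}$. The map $xU\mapsto\nu'(x)\nu(x)^{-1}$ embeds $K/U$ into $A$, so $U\in\calU(K)$. This map and $\nu$ determine $\nu'$, so for given $\nu$ and $U$ there are finitely many $\nu'$. Thus each fiber of the restriction map is finite or has at most $|\calU(K)|$ elements. Now apply (a).

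\emph{Cases I, II, VIII, and IX.} In these cases Section~\ref{sec:cases} gives (A) with ``finitely many'' in place of ``fewer than $m$''. Hence, for $K$ as in the proof of Theorem~\ref{thm:two}, the set $\calU(K)$ is finite. Choose $L$ inside all of its members, and let $\nu\in\calN(K,L)$. The index of $M\Ker\nu$ in $K$ is $(A\rtimes G:\nu(M))\le|A|$, so $M\Ker\nu$ contains $L$. Therefore $\nu(M)\ge\nu(L)=A$, and $\nu|_M$ is proper. By (b) we obtain $m$ proper solutions.

\emph{Cases IV--VII.} We may assume that $(F:M)=\infty$. Section~\ref{sec:cases} gives $g,h$ as in (B) for which all $[[x,g],h]$ lie in a normal subgroup of $F$ contained in $M$, and hence in $\Mhat$. Fix an open $K_0$ with $M\le K_0\le E$ and $g,h,gh\notin K_0$. By \eqref{eq:comm}, $\nu|_M$ is proper whenever $K\le K_0$ and $\nu\in\calN(K,L)$. So if $|\calU(K_0)|<m$, we are done by (b).

Otherwise, for each $K\in\calU(K_0)$ choose some $L$ and some $\nu_K\in\calN(K,L)$. It suffices to show that $\nu_K|_M$ determines $K$. It certainly determines
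\[
R=\Mhat\cap D\cap\Ker\nu_K,
\]
and we claim that $K$ is the normalizer of $R$ in $K_0$. The group $K$ normalizes each of the three terms. Conversely, let $t\in K_0\smallsetminus K$. Take $1\ne b\in A$, take $x\in L$ as in \eqref{eq:star}, and put $y=[[x,g],h]\in\Mhat\cap D$. Then $\nu_K(y)=b$, so $y\notin R$. On the other hand, none of $gt,t,ht,ght$ lies in $K$. Conjugating \eqref{eq:comm} by $t$ therefore gives $\nu_K(y^t)=1$, so $y^t\in R$. Hence $t$ does not normalize $R$.
\end{proof}

\end{document}
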